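\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title[Derived Rigidity of Lexicographic Sums]
{On the Derived Rigidity of Lexicographic Sums of Finite Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\dX}{\cD^b(X)}
\newcommand{\dY}{\cD^b(Y)}
\newcommand{\wtP}{\widetilde{P}}
\newcommand{\wtI}{\widetilde{I}}
\newcommand{\ac}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bform}[2]{\left\langle {#1}, {#2} \right\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
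\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Two points of a finite poset are \emph{twins} if they have the same
strict upper bounds and the same strict lower bounds. A poset is
\emph{thick} if each of its points has at least two twins.

Ladkani proved that the lexicographic sums of a collection of posets
along a bipartite graph and along its opposite are derived
equivalent. We prove a converse: two thick posets are derived
equivalent if and only if they are isomorphic or related by one
application of this construction. The proof recovers the simple
sheaves from the derived category, up to shift and Auslander--Reiten
translation.

We deduce a description of all pairs of orders $S, S'$ on a finite
set for which the lexicographic sums along $S$ and along $S'$ are
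derived equivalent for every collection of summands.

We also show that a spherical summand of an ordinal sum can be moved
freely, so that one twin would not suffice in the main theorem. We
give an example where derived equivalence of posets depends on the
field.
\end{abstract}

\maketitle

\section{Introduction}

Sheaves of finite dimensional vector spaces over a finite partially
ordered set (\emph{poset}) $X$ form an abelian category, with bounded
derived category $\dX$. One would like to know how much of $X$ is
remembered by $\dX$.

This question was studied by Ladkani~\cite{Ladkani08}, whose main
theorem states that the lexicographic sums of a collection of posets
along a bipartite graph $S$ and along $S^{op}$ are derived
equivalent. Further constructions were given
in~\cite{CLR,DJW,Ladkani07}; see~\cite{Goguet} for a recent
application. All of these are sufficient conditions, and much less is
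known in the other direction. Happel's classification of path
algebras~\cite[(I.5.7)]{Happel88} covers the posets with no chain of
three points. Beyond that, one has mostly relied on numerical
invariants. These show that the order of three summands in an ordinal
sum can matter~\cite[Example~4.20]{Ladkani08}, although the Coxeter
polynomial never detects it~\cite{Ladkani21}.

We show that Ladkani's condition is also necessary on a large class
of posets. Call a poset \emph{thick} if it is a lexicographic sum,
along an arbitrary poset, of anti-chains with at least three points
each. Our main result, Theorem~\ref{t:main}, says that two thick
posets are derived equivalent if and only if they are isomorphic or
related by a single application of his theorem. The number three
cannot be lowered. As a consequence we find all the pairs of orders
$(S,S')$ that can replace $(S,S^{op})$ in his theorem
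(Theorem~\ref{t:lex}).

Section~2 fixes the notation and describes Ladkani's operation in
terms of cyclic orders. In Section~3 we introduce twin objects in a
derived category and use them to recognize simple sheaves. In
Section~4 we prove the classification. There we also construct new
equivalences between ordinal sums, and show that for general posets
derived equivalence depends on the field. We do not settle the
classification of general posets. In particular, we do not know
whether a thick poset can be derived equivalent to a poset in which
some point has no twin.

\section{Preliminaries}

\subsection{Sheaves over posets}
We fix a field $k$ and use the conventions of~\cite{Ladkani08}.
Posets are finite, and summands of lexicographic sums are nonempty.
The open subsets of a poset $X$ are those closed upwards, and a
\emph{sheaf} is a functor from $X$ to finite dimensional $k$-vector
spaces. For a locally closed $C \subseteq X$, let $k_C$ be the
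constant sheaf on $C$ extended by zero. The simple, indecomposable
projective and indecomposable injective sheaves are
\[
S_x = k_{\{x\}}, \qquad P_x = k_{\{z \,:\, z \geq x\}}, \qquad
I_x = k_{\{z \,:\, z \leq x\}} .
\]
We write $X \sim Y$ if $\dX$ and $\dY$ are equivalent as $k$-linear
triangulated categories. This implies $|X|=|Y|$, since $K_0(X)$ has
rank $|X|$. The anti-chain with $n$ points is denoted by $\ac{n}$.

For $F,G \in \dX$, put $\Hom^*(F,G) = \bigoplus_i \Hom(F,G[i])$. The
Euler characteristic of this graded space is the Euler form
$\bform{F}{G}$, which is defined on $K_0(X)$. We have
$\bform{S_x}{I_y} = \delta_{xy}$. An object $E$ is \emph{exceptional}
if $\Hom^*(E,E)=k$; it is then indecomposable. Objects $E,F$ are
\emph{orthogonal} if $\Hom^*(E,F)=\Hom^*(F,E)=0$.

\subsection{The Serre functor}
The derived Nakayama functor $\nu$, which takes $P_x$ to $I_x$, is a
Serre functor on $\dX$, see~\cite{Happel88,RVdB02}. Thus composition
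followed by a trace map gives a perfect pairing
\begin{equation} \label{e:Serre}
\Hom(F, \nu E) \times \Hom(E,F) \to \Hom(E,\nu E) \to k .
\end{equation}
The Auslander--Reiten translation is $\tau = \nu[-1]$. It commutes
with equivalences, up to isomorphism. The \emph{orbit} $\cO(E)$ of $E$
consists of the objects isomorphic to $\tau^m E[d]$ for some
$m,d \in \bZ$.

A sheaf $F$ has a functorial projective resolution, the \emph{bar
resolution}. Its term in degree $-r$ is
$\bigoplus_{z_0<\dots<z_r} F(z_0) \otimes P_{z_r}$, and its
differential is the alternating sum of the maps omitting one point of
the chain. For a bounded complex $F$ we get
\begin{align}
\label{e:nu}
\nu F &\simeq \bigoplus_{r \geq 0} \ \bigoplus_{z_0<\dots<z_r}
F(z_0) \otimes I_{z_r}[r] , \\
\label{e:RHom}
\RHom(S_x,F) &\simeq \bigoplus_{r \geq 0} \
\bigoplus_{x=z_0<\dots<z_r} F(z_r)[-r] ,
\end{align}
where the right hand sides carry the total differentials. In
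particular, $S_x$ is exceptional and $\Hom^*(S_x,S_y)=0$ unless
$x \leq y$.

\subsection{Lexicographic sums and reversals}
Let $\fX = \{X_s\}_{s \in S}$ be a collection of posets indexed by a
poset $S$. The \emph{lexicographic sum} $\oplus_S \fX$ is the disjoint
union of the $X_s$, with all of $X_s$ placed below all of $X_t$
whenever $s<t$. For a chain $S$ this is the \emph{ordinal sum}
$X_1 \oplus \dots \oplus X_n$. One calls $S$ a \emph{bipartite graph}
if it is partitioned into nonempty sets $S_0,S_1$ so that each
relation $s<t$ has $s \in S_0$ and $t \in S_1$.

\begin{defn}
Let $U$ be an open subset of $X$ and $C = X \setminus U$. Keep the
order inside $C$ and inside $U$, and replace each relation $c<u$,
where $c \in C$ and $u \in U$, by $u <' c$. If the result is a partial
order $\leq'$, we call $(X,\leq')$ a \emph{reversal} of $X$.
\end{defn}

The transitivity of $\leq$ and $\leq'$ implies that whether $c<u$
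depends only on the connected components of $c$ in $C$ and of $u$ in
$U$. Hence, unless $C$ or $U$ is empty, $X$ and its reversal have the
form $\oplus_S \fX$ and $\oplus_{S^{op}} \fX$, where $\fX$ is the
collection of these components and $S$ is a bipartite graph.
Conversely, every such pair is related by a reversal. So the main
theorem of~\cite{Ladkani08} reads as follows.

\begin{theorem}[{\cite[Theorem~4.14]{Ladkani08}}] \label{t:Ladkani}
If $X'$ is a reversal of $X$, then $X \sim X'$.
\end{theorem}

\begin{lemma} \label{l:cocycle}
Let $\leq$ and $\leq'$ be partial orders on a finite set, with the
same comparable pairs. For $x<y$, put $\eps(x,y)=0$ if $x <' y$ and
$\eps(x,y)=1$ otherwise. Then $\leq'$ is a reversal of $\leq$ if and
only if
\begin{equation} \label{e:cocycle}
\eps(x,z) = \eps(x,y) + \eps(y,z) \qquad \text{whenever $x<y<z$.}
\end{equation}
\end{lemma}
\begin{proof}
For a reversal, $\eps(x,y) = \mathbf{1}_U(y) - \mathbf{1}_U(x)$, which
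gives~\eqref{e:cocycle}.

Conversely, let $U$ be the set of points $y$ such that $\eps(w,y)=1$
for some $w<y$. By~\eqref{e:cocycle}, $U$ is open, and $\eps(x,y)=1$
implies that $x \notin U$ and $y \in U$. It remains to show that if
$x<y$, $y \in U$ and $\eps(x,y)=0$, then $x \in U$. Choose $w<y$ with
$\eps(w,y)=1$. Since $x <' y <' w$, the points $x$ and $w$ are
distinct and comparable. The relation $x<w$ would
contradict~\eqref{e:cocycle}. Hence $w<x$ and $\eps(w,x)=1$.
\end{proof}

Condition~\eqref{e:cocycle} says that $\leq'$ arranges each chain
$x<y<z$ as $xyz$, $yzx$ or $zxy$, that is, in the same \emph{cyclic
order}. In particular, being a reversal is an equivalence relation.

\subsection{Twin points}

\begin{defn}
Distinct points $x,x'$ of a poset are \emph{twins} if
\[
\{z : z<x\} = \{z : z<x'\} \qquad \text{and} \qquad
\{z : z>x\} = \{z : z>x'\} .
\]
A point together with its twins forms a \emph{twin class}. A poset is
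\emph{twinned} if all its twin classes have at least two points, and
\emph{thick} if they all have at least three.
\end{defn}

Twin classes are anti-chains, and any permutation that maps each of
them to itself is an automorphism. Two points are twins precisely when
they are incomparable and are comparable with the same other points,
so a reversal has the same twin classes as the original poset. A
lexicographic sum of thick posets, along any poset, is thick.

\section{Twins in the derived category}

In Sections~\ref{s:twins}--\ref{s:triples}, all objects belong to the
derived category of one arbitrary poset.

\subsection{Twin objects} \label{s:twins}
Let $E$ be exceptional. By~\eqref{e:Serre}, the space
$\Hom^*(E,\nu E)$ is spanned by one morphism
$\omega_E : E \to \nu E$. It defines the Auslander--Reiten triangle
\begin{equation} \label{e:AR}
\tau E \to M_E \to E \xrightarrow{\omega_E} \nu E .
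\end{equation}

\begin{defn}
Exceptional objects $E,E'$ are \emph{twins} if $M_E \simeq M_{E'}$ and
$E'$ is not isomorphic to a shift of $E$.
\end{defn}

Equivalences, including $\tau$ and the shift, take twins to twins.

\begin{lemma} \label{l:W}
Twins $E_1,E_2$ are orthogonal, and there exist an object $W$ and
triangles
\begin{equation} \label{e:W}
\tau E_2 \xrightarrow{p_1} E_1 \xrightarrow{\iota_1} W
\xrightarrow{\pi_2} \nu E_2 , \qquad
\tau E_1 \xrightarrow{p_2} E_2 \xrightarrow{\iota_2} W
\xrightarrow{\pi_1} \nu E_1 .
\end{equation}
The class $\rho = [E_1]-[E_2]$ satisfies $\tau \rho = -\rho$.
\end{lemma}
\begin{proof}
Let $M$ be the common middle term. The triangle~\eqref{e:AR} for $E_2$
gives $\Hom^*(E_2,M)=0$. By the triangle for $E_1$, composition with
$\omega_{E_1}$ is therefore injective on $\Hom^*(E_2,E_1)$. So if
$f : E_2[d] \to E_1$ is nonzero, \eqref{e:Serre} gives
$g : E_1 \to E_2[d]$ with $\omega_{E_1} f g \neq 0$. Then $fg$ is
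invertible and $E_1 \simeq E_2[d]$, a contradiction. By symmetry,
$E_1$ and $E_2$ are orthogonal.

Let $W$ be the cone of $M \to E_1 \oplus E_2$. The octahedral axiom,
applied to the composition of this map with either projection,
gives~\eqref{e:W}. The last claim follows from
$[M] = [E_i] + [\tau E_i]$.
\end{proof}

It follows that $|\bform{F}{\rho}|$ depends only on the orbit of $F$.

\begin{lemma} \label{l:simples}
If $x,x'$ are twin points, then $S_x, S_{x'}$ are twin objects.
\end{lemma}
\begin{proof}
Let $A = \{z : z<x\}$ and $B = \{z : z>x\}$, and let $Q$ be the bar
resolution of $k_B$. Since $S_x = P_x/k_B$, the object $\nu S_x$ is
the cone of the map $\nu Q \to I_x$ given in degree zero by the
restrictions $I_z \to I_x$, $z \in B$.

The map $\Hom(S_x,I_x) \to \Hom(S_x,\nu S_x)$ is Serre dual to the
bijection $\Hom(S_x,S_x) \to \Hom(P_x,S_x)$. Hence we may take
$\omega_{S_x}$ to be the composition $S_x \subseteq I_x \to \nu S_x$.
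Its cone $M_{S_x}[1]$ is then the cone of
$\nu Q \to I_x/S_x = k_A$. This map is given by the restrictions
$I_z \to k_A$, so it depends only on $A$ and $B$.
\end{proof}

\subsection{A dichotomy}
The next lemma is in the spirit of the lemma of Happel and
Ringel~\cite{HappelRingel82}, by which a vanishing extension group
forces certain morphisms to be injective or surjective.

\begin{lemma} \label{l:dichotomy}
Let $E_1,E_2$ be twins, and let $\cF$ be a set of pairwise orthogonal
exceptional objects, none of which lies in $\cO(E_1) \cup \cO(E_2)$.
\begin{enumerate}
\item[(a)] The maps $\Hom^*(p_i,F)$, for $i=1,2$ and $F \in \cF$, are
either all injective or all surjective.
\item[(b)] The same holds for the maps $\Hom^*(F,p_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) is Serre dual to part (a) for the set $\nu \cF$. For (a),
suppose that one of the maps, say $\Hom^*(p_1,F)$, is not injective.
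After shifting $F$, there is a nonzero $a : E_1 \to F$ with
$a p_1 = 0$. Write $a = b \iota_1$ with $b : W \to F$.
By~\eqref{e:Serre} there is $\lambda : F \to \nu E_1$ with
$\lambda a \neq 0$, so $\lambda b \neq 0$. Since
$\Hom^*(E_2,\nu E_1)=0$, the second triangle in~\eqref{e:W} shows that
$\Hom(W,\nu E_1)$ is spanned by $\pi_1$. Rescaling $\lambda$, we may
assume that $\lambda b = \pi_1$.

Let $G \in \cF$ and $w : \nu E_1 \to G[d]$. If $w \lambda$ were
nonzero, it would be an automorphism of $F$, and then
$F \simeq \nu E_1$, which is excluded. Hence
\begin{equation} \label{e:wpi}
w \pi_1 = w \lambda b = 0 .
\end{equation}
By the second triangle, $w$ factors through $p_2[1]$. Thus
$\Hom^*(p_2,G)$ is surjective for all $G \in \cF$.

Next, $b \iota_2 \neq 0$. Otherwise $b = w \pi_1$ for some
$w : \nu E_1 \to F$, and $b=0$ by~\eqref{e:wpi}. Since
$b \iota_2 p_2 = 0$, the map $\Hom^*(p_2,F)$ is not injective either.
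Repeating the argument with the indices exchanged, we find that all
the maps $\Hom^*(p_1,G)$ are surjective as well.
\end{proof}

\subsection{Triples of twins} \label{s:triples}
The following proposition is the key step.

\begin{prop} \label{p:triple}
Let $F_1,F_2,F_3$ be pairwise twins, and let $E$ be an exceptional
object that has a twin. If $\bform{E}{F_1} \neq \bform{E}{F_2}$, then
$E \in \cO(F_1) \cup \cO(F_2)$.
\end{prop}
\begin{proof}
Let $E_1=E$, let $E_2$ be a twin of $E$, and put
$\rho = [F_1]-[F_2]$. The hypothesis $\bform{E}{\rho} \neq 0$ and the
conclusion depend only on the orbit of $E$.

Suppose first that some $E_i$ lies in some $\cO(F_j)$. Moving $E_1$
and $E_2$ simultaneously in their orbits, we may assume that
$E_i \simeq F_j$. Then $M_E \simeq M_{F_1} \simeq M_{F_2}$. If $E$ were
a shift of neither $F_1$ nor $F_2$, it would be orthogonal to both by
Lemma~\ref{l:W}, contrary to the hypothesis.

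Now suppose that no $E_i$ lies in any $\cO(F_j)$. We show that
$\bform{E}{\rho}=0$, which is a contradiction. Consider the graded
spaces
\[
V_{ij}(m) = \Hom^*(\tau^m E_i, F_j), \qquad i=1,2, \quad j=1,2,3,
\quad m \in \bZ ,
\]
and write $i'=3-i$. Lemma~\ref{l:W} provides morphisms
$p_i : \tau E_{i'} \to E_i$ and, for $j \neq l$, morphisms
$q_{lj} : \tau F_j \to F_l$. They define degree preserving maps
\begin{align*}
\alpha &: V_{ij}(m) \to V_{i'j}(m+1), & f &\mapsto f \circ \tau^m p_i , \\
\beta &: V_{ij}(m) \to V_{il}(m+1), & f &\mapsto q_{lj} \circ \tau f ,
\end{align*}
and $\alpha \beta = \beta \alpha$. By the two parts of
Lemma~\ref{l:dichotomy}:
\begin{enumerate}
\item[(i)] for fixed $m$, the six maps $\alpha$ are all injective or
all surjective;
\item[(ii)] for fixed $m$ and $\{j,l\}$, the four maps $\beta$ are all
injective or all surjective.
\end{enumerate}

Choose $m$ minimizing $\sum_{i,j} \dim V_{ij}(m)$. By (i), the maps
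$\alpha$ from level $m-1$ to level $m$ are surjective, and those from
level $m$ to level $m+1$ are injective. For $j \neq l$ we have, inside
$V_{il}(m+1)$,
\[
\beta V_{ij}(m) = \beta \alpha V_{i'j}(m-1)
= \alpha \beta V_{i'j}(m-1) \subseteq \alpha V_{i'l}(m) .
\]
Therefore $\beta = \alpha \varphi$ for a degree preserving map
$\varphi : V_{ij}(m) \to V_{i'l}(m)$. If $\beta$ is injective, so is
$\varphi$. If $\beta$ is surjective, so is $\varphi$, because $\alpha$
is injective. By (ii), the two maps
\[
V_{1j}(m) \xrightarrow{\varphi} V_{2l}(m) \xrightarrow{\varphi} V_{1j}(m)
\]
are both injective or both surjective. As the spaces are finite
dimensional, both maps are isomorphisms.

Taking $l=3$, we obtain isomorphisms of graded spaces
$V_{11}(m) \simeq V_{23}(m) \simeq V_{12}(m)$. Hence
$\bform{\tau^m E}{\rho}=0$, and so $\bform{E}{\rho}=0$.
\end{proof}

\subsection{Translates of simple sheaves}
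For distinct points $x,y$ of a poset, let
\[
N(x,y) = \{ m \in \bZ \,:\, \Hom^*(S_x, \tau^m S_y) = 0 \} .
\]
In a twinned poset these sets determine the order.

\begin{prop} \label{p:zeros}
Let $x,y$ be distinct points of a twinned poset $X$. Then
$N(x,y)=\{1\}$ if $x<y$, $N(x,y)=\{0\}$ if $x>y$, and
$N(x,y) \supseteq \{0,1\}$ if $x,y$ are incomparable.
\end{prop}
\begin{proof}
By Serre duality, $m \in N(x,y)$ if and only if $1-m \in N(y,x)$.
Moreover $0 \in N(x,y)$ unless $x<y$. So it is enough to show that
$m \notin N(x,y)$ when $x<y$ and $m \neq 1$.

Let $X_0 \simeq \ac{a} \oplus \ac{b}$ be the union of the twin classes
of $x$ and $y$. Let $g$ be an automorphism of $X$ that is the identity
on $X_0$ and acts on each of the other twin classes as a single cycle.
Since $X$ is twinned, the fixed point set of $g$ is $X_0$.

Let $u,v \in X_0$ and $n \geq 0$. Apply~\eqref{e:nu} $n$ times and
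then~\eqref{e:RHom}. This gives
$\RHom(S_u,\nu^n S_v) \simeq C_X \otimes k$, where $C_X$ is a bounded
complex of free abelian groups of finite rank. Its basis consists of
the tuples of chains $(\gamma_1,\dots,\gamma_n,\gamma)$ in $X$ with
\[
\min \gamma_1 = v, \quad \min \gamma_{i+1} \leq \max \gamma_i, \quad
\min \gamma = u, \quad \max \gamma \leq \max \gamma_n .
\]
(For $n=0$ it consists of the chains from $u$ to $v$.) The map $g$
permutes this basis and commutes with the differential, and the basis
elements it fixes are those of $C_{X_0}$. Hence the Lefschetz number
of $g$ on $C_X \otimes \bQ$ equals $\bform{S_u}{\nu^n S_v}_{X_0}$, the
Euler form computed over $X_0$. If this number is nonzero, then
$C_X \otimes \bQ$ is not acyclic, and therefore neither is
$C_X \otimes k$.

We use this with $(u,v,n)=(x,y,m)$ if $m \geq 0$, and with $(y,x,1-m)$
if $m<0$. By Serre duality over $X$ and over $X_0$, it remains to show
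that
\[
c_m = \bform{S_x}{\nu^m S_y}_{X_0} \neq 0 \qquad \text{for $m \neq 1$.}
\]
Let $\sigma, \sigma' \in K_0(X_0)$ be the sums of the classes of the
$a$ lower and the $b$ upper simple sheaves. By symmetry,
$b c_m = \bform{S_x}{\nu^m \sigma'}$. Summing the identities
$\nu[P_z]=[I_z]$ over each twin class gives
\[
\nu \sigma' = \sigma' + b \sigma, \qquad \nu(\sigma + a \sigma') = \sigma .
\]
So $\nu$ acts on the span of $\sigma,\sigma'$ with trace $2-ab$ and
determinant $1$, and $c_{m+1}+c_{m-1} = (2-ab)c_m$. Since $c_0=-1$,
$c_1=0$ and $ab \geq 4$, induction shows that $|c_m|$ increases
strictly as $m$ moves away from $1$.
\end{proof}

\begin{cor} \label{c:distinct}
Distinct simple sheaves over a twinned poset lie in distinct orbits.
\end{cor}
\begin{proof}
Suppose that $S_y \simeq \tau^m S_x[d]$ with $y \neq x$. Let $x'$ be a
twin of $x$, and $\rho = [S_x]-[S_{x'}] = [I_x]-[I_{x'}]$. By
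Lemmas~\ref{l:W} and~\ref{l:simples}, $\bform{S_y}{\rho} = \pm 1$,
hence $y=x'$. If some $z \neq x$ is comparable with $x$, then $N(z,x)$
and $N(z,x')$ are the same one-element set, which forces $m=0$.
Otherwise $x$ is isolated and $\tau S_x = S_x[-1]$. In both cases
$S_{x'}$ is a shift of $S_x$, which is absurd.
\end{proof}

\subsection{Recognizing simple sheaves}

\begin{prop} \label{p:recognize}
Let $Y$ be twinned, and let $F_1,F_2,F_3 \in \dY$ be pairwise twins.
Then $F_1 \in \cO(S_y)$ for a unique $y \in Y$.
\end{prop}
\begin{proof}
Uniqueness is Corollary~\ref{c:distinct}. Suppose that $\cO(F_1)$
contains no simple sheaf, and let $\rho=[F_1]-[F_2]$. Note that
$\bform{F_1}{\rho}=1$ and $\bform{F_2}{\rho}=-1$. Every $S_y$ has a
twin, so by Proposition~\ref{p:triple} we have
$\bform{S_y}{\rho} \neq 0$ only if $S_y \in \cO(F_2)$. This happens
for at most one $y$, and then $\bform{S_y}{\rho} = \pm 1$. Since
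$\rho \neq 0$, there is such a point $y$, and $\rho = \pm [I_y]$.

Now $\nu \rho = \rho$ gives $[P_y]=[I_y]$, so $y$ is isolated. Then
$F_2$ is a shift of $S_y=I_y$ and $\rho = \pm[F_2]$. This gives
$\bform{F_1}{\rho}=0$, a contradiction.
\end{proof}

\section{Derived equivalences of lexicographic sums}

\subsection{The classification of thick posets}
Let $X^{th}$ denote the subposet of $X$ formed by the twin classes
with at least three points.

\begin{prop} \label{p:embed}
Let $X$ and $Y$ be twinned posets with $X \sim Y$. Then some reversal
of $X^{th}$ is isomorphic to a subposet of $Y$.
\end{prop}
\begin{proof}
Let $\Psi : \dX \to \dY$ be an equivalence. By Lemma~\ref{l:simples}
and Proposition~\ref{p:recognize}, for each $x \in X^{th}$ we can
write
\[
\Psi S_x \simeq \tau^{m_x} S_{f(x)}[d_x]
\]
with $f(x) \in Y$ and $m_x,d_x \in \bZ$. The map $f$ is injective by
Corollary~\ref{c:distinct} for $X$. For distinct $x,x' \in X^{th}$ we
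have
\[
N(f(x),f(x')) = N(x,x') + m_{x'} - m_x .
\]
By Proposition~\ref{p:zeros}, two points are comparable if and only if
their set $N$ has one element. Hence the order $\leq'$ on $X^{th}$
pulled back along $f$ has the same comparable pairs as $\leq$.
Moreover, for $x<x'$ the same proposition shows that $m_x - m_{x'}$
equals $0$ if $f(x)<f(x')$, and equals $1$ if $f(x)>f(x')$. Thus
$\eps(x,x') = m_x - m_{x'}$ satisfies~\eqref{e:cocycle}, and $\leq'$
is a reversal of $\leq$ by Lemma~\ref{l:cocycle}.
\end{proof}

\begin{theorem} \label{t:main}
Let $X$ be a thick poset and let $Y$ be a twinned poset. Then
$X \sim Y$ if and only if $Y$ is isomorphic to a reversal of $X$.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{t:Ladkani}. The other follows from
Proposition~\ref{p:embed}, since $X^{th}=X$ and $|X|=|Y|$.
\end{proof}

\begin{cor} \label{c:field}
Derived equivalence of thick posets is decidable and does not depend
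on the field $k$.
\end{cor}

\begin{example}
The reversals of $\ac{3} \oplus \ac{4} \oplus \ac{5}$ are obtained by
permuting its summands cyclically. Hence this poset is not derived
equivalent to its opposite $\ac{5} \oplus \ac{4} \oplus \ac{3}$. So
the equivalence $S \sim S^{op}$ for bipartite
graphs~\cite[Corollary~4.18]{Ladkani08} does not extend to all posets.
\end{example}

\subsection{Lexicographic sums along arbitrary posets}

\begin{theorem} \label{t:lex}
Let $S$ and $S'$ be partial orders on the set $\{1,\dots,n\}$. The
following are equivalent.
\begin{enumerate}
\item[(a)] $\oplus_S \fX \sim \oplus_{S'} \fX$ for every collection
$\fX$ of posets.
\item[(b)] $\oplus_S \fX \sim \oplus_{S'} \fX$ for the collection of
anti-chains $X_s = \ac{2^{s+1}}$.
\item[(c)] $S'$ is a reversal of $S$.
\item[(d)] $S$ and $S'$ have the same comparable pairs, and each chain
of three points has the same cyclic order in both.
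\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (c) and (d) are equivalent by Lemma~\ref{l:cocycle}. A
reversal of $S$ induces a reversal of $\oplus_S \fX$, so (c) implies
(a) by Theorem~\ref{t:Ladkani}. Clearly (a) implies (b).

Assume (b). The posets $X = \oplus_S \fX$ and $X' = \oplus_{S'} \fX$
are thick, so Theorem~\ref{t:main} gives an isomorphism $f$ from a
reversal $X''$ of $X$ onto $X'$. The twin classes of $X''$ are those
of $X$. Each twin class of $X$ or of $X'$ is a union of summands, and
by the uniqueness of binary expansions such a union is determined by
its cardinality. Hence $f$, as a permutation of $\coprod_s X_s$, maps
each twin class of $X''$ to itself. It is therefore an automorphism of
$X''$, and $X''=X'$. Restricting this reversal to one point from each
summand gives (c).
\end{proof}

\begin{cor}
We have $\oplus_S \fX \sim \oplus_{S^{op}} \fX$ for every $\fX$ if and
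only if $S$ has no chain of three points. A permutation $\pi$
satisfies
\[
X_{\pi(1)} \oplus \dots \oplus X_{\pi(n)} \sim X_1 \oplus \dots \oplus X_n
\]
for all posets $X_1,\dots,X_n$ if and only if it is a power of the
cycle $(1\,2\,\dots\,n)$.
\end{cor}
\begin{proof}
Passing to the opposite changes the cyclic order of every chain of
three points. The reversals of a chain are its cyclic rotations.
\end{proof}

\subsection{Ordinal sums with a spherical summand}
By Theorem~\ref{t:lex}, any further equivalence between lexicographic
sums needs a hypothesis on the summands. It is known that
$X \oplus \ac{1} \oplus Z \sim Z \oplus \ac{1} \oplus X$ for all $X$
and $Z$ \cite[Corollary~1.6]{Ladkani07}. We show that the point can be
replaced by a sphere.

We use the theorem of Bondal~\cite{Bondal90}, as stated
in~\cite[Theorem~4.2]{Ladkani08}: if $T$ is the direct sum of a
strongly exceptional collection generating $\dX$, then $\RHom(T,-)$ is
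an equivalence from $\dX$ to $\cD^b(\End T)$. For an open subset $V$
of a poset $R$ and a poset $Z$, let $Z \oplus_V R$ be the disjoint
union of $Z$ and $R$, with all of $Z$ placed below all of $V$. The
next lemma is a variant of a result of Barot and Lenzing on one-point
extensions~\cite{BarotLenzing03}.

\begin{lemma} \label{l:extend}
Let $V \subseteq R$ and $V' \subseteq R'$ be open subsets of posets,
and let $\Psi : \cD^b(R') \to \cD^b(R)$ be an equivalence with
$\Psi k_{V'} \simeq k_V$. Then $Z \oplus_V R \sim Z \oplus_{V'} R'$ for
every poset $Z$.
\end{lemma}
\begin{proof}
Since $R$ is open in $Z \oplus_V R$, extension by zero embeds
$\cD^b(R)$ as a full subcategory of $\cD^b(Z \oplus_V R)$. For
$F \in \cD^b(R)$ and $z \in Z$ we have $\Hom^*(P_z,F)=0$ and
$\Hom^*(F,P_z)=\Hom^*(F,k_V)$. The inclusions among the $P_z$ restrict
to the identity of $k_V$. Hence the objects $\Psi P_r$, $r \in R'$,
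and $P_z$, $z \in Z$, have the same morphisms and compositions as the
indecomposable projectives over $Z \oplus_{V'} R'$. They generate the
derived category, so Bondal's theorem applies.
\end{proof}

\begin{defn}
A poset $\Sigma$ is \emph{spherical} if $k_\Sigma$ is a spherical
object in the sense of~\cite{SeidelThomas01}. That is, for some
$d \geq 0$ we have $\nu k_\Sigma \simeq k_\Sigma[d]$ and
$\Hom^*(k_\Sigma,k_\Sigma) \simeq k \oplus k[-d]$.
\end{defn}

\begin{example} \label{ex:sphere}
Let $\Sigma$ be the poset of faces of a triangulated $d$-sphere; for
$d=0$ this is $\ac{2}$. Then $\Hom^*(k_\Sigma,k_\Sigma)$ is the
cohomology of the sphere~\cite[Proposition~3.18]{Ladkani08}.
By~\eqref{e:nu}, the stalk of $\nu k_\Sigma$ at a face $z$ is the
complex of chains of the barycentric subdivision, modulo the chains
outside the open star of $z$. It computes the local homology at an
inner point of $z$. Hence $\nu k_\Sigma$ is the orientation sheaf
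shifted by $d$, and $\Sigma$ is spherical.
\end{example}

\begin{theorem} \label{t:sphere}
If $\Sigma$ is spherical, then
$Z \oplus X \oplus \Sigma \sim Z \oplus \Sigma \oplus X$ for all
posets $X$ and $Z$.
\end{theorem}
\begin{proof}
Let $R = X \oplus \Sigma$ and $R' = \Sigma \oplus X$. For $x \in X$,
let $\wtP_x = P_x/k_\Sigma$, with connecting morphism
$\partial_x : \wtP_x \to k_\Sigma[1]$. For $u \in \Sigma$, let $\wtI_u$
be the injective sheaf $I_u$ over $\Sigma$, extended by zero to $R$.
By~\cite[Propositions~4.5, 4.7 and Lemma~4.9]{Ladkani08}, there is an
equivalence $\Psi : \cD^b(R') \to \cD^b(R)$ taking the projectives at
$x$ and $u$ to $\wtP_x$ and $\wtI_u[1]$. The relation $u<x$ of $R'$
corresponds to $\partial_x$ followed by the restriction
$k_\Sigma[1] \to \wtI_u[1]$. By Lemma~\ref{l:extend}, it is enough to
show that $L = \Psi^{-1}(k_R[d+1])$ is isomorphic to $k_{R'}$.

The cohomology of the stalk $L(u)$ is
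\[
\Hom^*(\wtI_u, k_R[d]) = \Hom^*_\Sigma(I_u, k_\Sigma[d])
\simeq \Hom^*_\Sigma(P_u, k_\Sigma) = k .
\]
Let $H$ be the quotient of $\Hom^*(k_\Sigma,k_\Sigma)$ by the span of
the identity. It is one dimensional and lies in degree $d$. Apply
$\Hom^*(-,k_R)$ to the triangle $k_\Sigma \to P_x \to \wtP_x$. We find
that $\partial_x$ identifies the cohomology
$\Hom^*(\wtP_x,k_R[d+1])$ of $L(x)$ with $H[d]$, compatibly with the
relations in $X$. Thus $L$ is a sheaf with one dimensional stalks, and
it is constant on $X$ with value $H$.

The map $L(u) \to L(x)$ is the composition
\[
\Hom_\Sigma(I_u,k_\Sigma[d]) \to \Hom_\Sigma(k_\Sigma,k_\Sigma[d]) \to H ,
\]
which does not depend on $x$. The first arrow is injective, being
Serre dual to the surjection
$\Hom_\Sigma(k_\Sigma,k_\Sigma) \to \Hom_\Sigma(k_\Sigma,I_u)$. If
$d>0$, the second arrow is bijective. If $d=0$, then $\Sigma$ is
disconnected, so the identity of $k_\Sigma$ does not factor through
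the indecomposable $I_u$. In both cases the composition is bijective.
These bijections identify $L$ with the constant sheaf.
\end{proof}

\begin{example}
We have
$\ac{3} \oplus \ac{4} \oplus \ac{2} \sim \ac{3} \oplus \ac{2} \oplus \ac{4}$,
but neither poset is isomorphic to a reversal of the other. Hence
Theorem~\ref{t:main} fails if $X$ is only assumed to be twinned.
\end{example}

\begin{cor}
Let $a_1,\dots,a_n$ and $b_1,\dots,b_m$ be integers greater than $1$.
Then
\[
\ac{a_1} \oplus \dots \oplus \ac{a_n} \sim
\ac{b_1} \oplus \dots \oplus \ac{b_m}
\]
if and only if the two sequences have the same number of entries equal
to $2$ and, after these entries are deleted, are cyclic rotations of
each other.
\end{cor}
\begin{proof}
Theorem~\ref{t:Ladkani} allows us to rotate the summands. Together
with Theorem~\ref{t:sphere}, it allows us to exchange a summand
$\ac{2}$ with a neighbor. So the condition is sufficient.

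Conversely, call the two sums $X$ and $Y$, and assume $X \sim Y$. By
Proposition~\ref{p:embed}, a reversal of $X^{th}$ embeds in $Y$.
Incomparable points of $Y$ are twins, so the image lies in $Y^{th}$.
By symmetry $|X^{th}|=|Y^{th}|$, and the image equals $Y^{th}$. A
reversal of $X^{th}$ rotates its summands. Finally, $|X|=|Y|$ shows
that the numbers of entries equal to $2$ agree.
\end{proof}

\subsection{Dependence on the field}
Ladkani observed that the equivalences of posets he had considered
hold over every field, and asked whether a general principle lies
behind this~\cite[\S1]{Ladkani07}. Corollary~\ref{c:field} gives one
for thick posets. For general posets, derived equivalence does depend
on the field.

\begin{prop}
For every $n \geq 2$ there are posets $X$ and $Y$ which are derived
equivalent over $k$ if and only if $n \neq 0$ in $k$.
\end{prop}
\begin{proof}
Let $B$ be the lens space $L(n,1)$ with an open ball removed. It is a
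compact orientable $3$-manifold with boundary, and it is acyclic over
$k$ exactly when $n \neq 0$ in $k$. Let $A$ be the poset of faces of a
triangulation of $B$, and let $V \subseteq A$ be the open subset of
faces not contained in the boundary. Let $R = \ac{1} \oplus A$, with
least element $o$, and put
\[
X = \ac{1} \oplus R, \qquad Y = \ac{1} \oplus_V R .
\]

Over $R$ we have $\nu k_R = \nu P_o = S_o$. By~\eqref{e:nu}, the stalk
of $\nu S_o[-1]$ at $o$ computes the reduced homology of $B$. Its
stalks on $A$ compute the local homology of $B$, as in
Example~\ref{ex:sphere}, and this vanishes along the boundary. If $B$
is acyclic over $k$, it follows that $\nu^2 k_R \simeq k_V[4]$. Then
$X \sim Y$ by Lemma~\ref{l:extend}.

The order complex of $X$ is a cone. That of $Y$ is the union of two
cones, which meet in the order complex of $V$. The latter is a
deformation retract of the interior of $B$, so the order complex of
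$Y$ is homotopy equivalent to the suspension of $B$. If $B$ is not
acyclic over $k$, then $X$ and $Y$ have different Betti numbers over
$k$. These are derived invariants~\cite[Corollary~3.21]{Ladkani08}, so
$X \not\sim Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BarotLenzing03}
{\sc Barot, M., and Lenzing, H.}
\newblock One-point extensions and derived equivalence.
\newblock {\em J. Algebra 264\/} (2003), 1--5.

\bibitem{Bondal90}
{\sc Bondal, A.}
\newblock Representation of associative algebras and coherent sheaves.
\newblock {\em Math. USSR, Izv. 34\/} (1990), 23--42.

\bibitem{CLR}
{\sc Chapoton, F., Ladkani, S., and Rognerud, B.}
\newblock On derived equivalences for categories of generalized
intervals of a finite poset.
\newblock arXiv:1801.05154.

\bibitem{DJW}
{\sc Dyckerhoff, T., Jasso, G., and Walde, T.}
\newblock Generalised BGP reflection functors via the Grothendieck
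construction.
\newblock arXiv:1901.06993.

\bibitem{Goguet}
{\sc Goguet, M.}
\newblock Derived equivalence of posets of torsion classes.
\newblock arXiv:2606.21239.

\bibitem{Happel88}
{\sc Happel, D.}
\newblock {\em Triangulated categories in the representation theory of
finite-dimensional algebras}, vol.~119 of {\em London Math. Soc.
Lecture Note Series}.
\newblock Cambridge University Press, 1988.

\bibitem{HappelRingel82}
{\sc Happel, D., and Ringel, C.~M.}
\newblock Tilted algebras.
\newblock {\em Trans. Amer. Math. Soc. 274\/} (1982), 399--443.

\bibitem{Ladkani08}
{\sc Ladkani, S.}
\newblock On derived equivalences of categories of sheaves over finite
posets.
\newblock {\em J. Pure Appl. Algebra 212\/} (2008), 435--451.
\newblock arXiv:math/0610685.

\bibitem{Ladkani07}
{\sc Ladkani, S.}
\newblock Universal derived equivalences of posets.
\newblock arXiv:0705.0946.

\bibitem{Ladkani21}
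{\sc Ladkani, S.}
\newblock Refined Coxeter polynomials.
\newblock arXiv:2110.15329.

\bibitem{RVdB02}
{\sc Reiten, I., and Van den Bergh, M.}
\newblock Noetherian hereditary abelian categories satisfying Serre
duality.
\newblock {\em J. Amer. Math. Soc. 15\/} (2002), 295--366.

\bibitem{SeidelThomas01}
{\sc Seidel, P., and Thomas, R.}
\newblock Braid group actions on derived categories of coherent
sheaves.
\newblock {\em Duke Math. J. 108\/} (2001), 37--108.

\end{thebibliography}

\end{document}
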